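\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\title{Identification and Sharp Bounds for Causal Mediation Effects\\ under Post-treatment Confounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The average causal mediation effect (ACME) is nonparametrically identified when the mediator is ignorable given the treatment and pre-treatment covariates. In many studies, ignorability is credible only after conditioning on covariates measured after the treatment. We determine exactly what can be learned in that case. First, we obtain the identified set of the ACMEs for general mediators, covariates and outcomes. Unmeasured common causes of the post-treatment covariates and the outcome, which existing sharp bounds exclude, are allowed. Second, we give a necessary and sufficient condition for point identification. Unless the outcome is deterministic, the ACME under one treatment condition is identified if and only if the mediator is conditionally independent of the post-treatment covariates under the other. The identification theorem of Imai, Keele and Yamamoto (2010) is the special case without such covariates. Both results extend to time-varying mediators, and the bounds are explicit for binary mediators and for Gaussian linear models. Finally, for mediators with finitely many values, we derive the sharp bounds that remain when cross-world independence is dropped altogether.
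\end{abstract}

\section{Introduction}

Researchers who have established a treatment effect often want to know how much of it passes through a particular intermediate variable. Robins and Greenland (1992) and Pearl (2001) defined the relevant effects. Imai, Keele and Yamamoto (2010, Theorem 1) proved that the average causal mediation effect (ACME) is nonparametrically identified under a version of sequential ignorability. Their version does not permit conditioning on anything measured after the treatment. They regarded this as an important limitation and left it, together with multiple mediators, for future research.

The limitation matters because side effects, compliance and early responses commonly influence both the mediator and the outcome. With such confounders the ACME is not identified in general (Avin, Shpitser and Pearl, 2005). The best available results are the sharp bounds of Miles et al.\ (2017) and Levis and Bonvini (2026). These assume a structural equation model with independent errors, in which the post-treatment covariates share no unmeasured cause with the outcome. That requirement can fail even if the investigator randomizes both the treatment and the mediator.

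In this paper we solve the identification problem without it. Section~\ref{sec:example} gives a numerical example. In Section~\ref{sec:id} we assume only that sequential ignorability holds once post-treatment covariates are added to the conditioning set. We derive the identified set, characterize the observed distributions for which it is a single point, and compute it in two common cases. Section~\ref{sec:long} extends the two general results to any number of mediators interleaved with confounders. In Section~\ref{sec:sens} we bound the bias of the identification formula and then remove the cross-world part of the assumption. Proofs are in the appendices.

\section{An Example of a Sequentially Randomized Experiment}
\label{sec:example}

Suppose that patients are randomized to a therapy $T$. The investigator records an early response $Z$ and then assigns a supplementary drug $M$ by a lottery whose odds depend on $T$ and $Z$. The outcome $Y$ is recovery. All variables are binary, and
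\begin{gather*}
\Pr(Z=1\mid T)=0.5,\qquad \Pr(M=1\mid T,Z)=0.1+0.4T+0.4Z,\\
\Pr(Y=1\mid T,Z,M)=0.1+0.2M+0.6Z.
\end{gather*}
We ask how much of the effect of the therapy is due to the increased use of the drug.

The lottery makes $M$ ignorable given $T$ and $Z$. It does not prevent a patient's constitution from affecting both the early response and recovery. Table~\ref{tab:ex} shows the consequences. The formula that ignores $Z$ gives $0.194$, which is larger than any value compatible with the design. The model with independent errors gives the single value $0.08$. The values compatible with the design are exactly those in $[0,0.16]$. The last two rows apply when the mediator arises naturally and cross-world independence is in doubt.

\begin{table}[ht]
\centering
\caption{The ACME under treatment, $\bar\delta(1)$, in the example.}
\label{tab:ex}
\smallskip
\begin{tabular}{llc}
\hline
Assumption & Source & $\bar\delta(1)$\\
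\hline
No post-treatment confounding & Imai, Keele and Yamamoto (2010) & $0.194$\\
Independent errors & Miles et al.\ (2017) & $0.08$\\
Ignorability given $Z$ & Theorem~\ref{th:binary} & $[0,\ 0.16]$\\
Single-world ignorability given $Z$ & Theorem~\ref{th:single} & $[-0.16,\ 0.24]$\\
Single-world ignorability given $Z$ & Tchetgen Tchetgen and Phiri (2014) & $[-0.16,\ 0.44]$\\
\hline
\end{tabular}
\end{table}

\section{Identification}
\label{sec:id}

\subsection{The Framework}

For each unit we observe pre-treatment covariates $X$, a binary treatment $T$, post-treatment covariates $Z$, a mediator $M$ and a real outcome $Y$. The variables $X$, $Z$ and $M$ take values in arbitrary standard Borel spaces. The potential values are $Z(t)$, $M(t)$ and $Y(t,m)$, with $Z=Z(T)$, $M=M(T)$ and $Y=Y(T,M(T))$. No intervention on $Z$ is contemplated. Put
\[
\theta(t,t')=\E\{Y(t,M(t'))\},\qquad
\bar\delta(t)=\theta(t,1)-\theta(t,0),\qquad
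\bar\zeta(t)=\theta(1,t)-\theta(0,t).
\]
Then $\bar\delta(t)$ is the ACME and $\bar\zeta(t)$ is the average natural direct effect. When the treatment is ignorable, $\theta(t,t)=\E\{\E(Y\mid T=t,X)\}$. The identification of $\bar\delta(t)$ and $\bar\zeta(1-t)$ therefore reduces to that of $\theta(t,1-t)$.

The \emph{identified set} of a parameter consists of its values over all distributions of the potential variables that satisfy the stated assumptions and reproduce the observed distribution. The parameter is \emph{point identified} if this set has one element. We write $Q_A(u\mid B)$ for the conditional quantile function of $A$ given $B$, and
\[
\mu_t(x,z,m)=\E(Y\mid T=t,X=x,Z=z,M=m).
\]

If the mediator has uncountably many values, we assume that $Y(t,m)$ is a measurable function of $m$ and a random element $U_t$. Independence statements about $Y(t,m)$ are then read as statements about $U_t$. Some such convention is needed even without $Z$. For a continuous mediator, adding $\bone\{m=M(0)\}$ to $Y(1,m)$ changes it only on a null event for each $m$, yet increases $\theta(1,0)$ by one.

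\subsection{The Main Identification Result}
\label{subsec:main}

Let $\lambda(\cdot\mid x)$ be the conditional distribution of $M$ given $X=x$.

\begin{assumption}[Sequential ignorability given post-treatment covariates]
\label{as:si}
For $t,t'=0,1$ and all $m$,
\begin{align}
\{Y(t',m),M(t),Z(t)\}&\indep T\mid X,\label{eq:si1}\\
Y(t',m)&\indep M(t)\mid T=t,\ Z,\ X.\label{eq:si2}
\end{align}
In addition, $\Pr(T=t\mid X)>0$, and the distribution of $M$ given $(T=t,Z=z,X=x)$ has a positive density $\ell^t(m\mid x,z)$ with respect to $\lambda(\cdot\mid x)$.
\end{assumption}

For constant $Z$ this is Assumption 1 of Imai, Keele and Yamamoto (2010). For general $Z$, equation~\eqref{eq:si2} is the condition that they single out, just after their Theorem 1, as lying beyond its reach.

To state the result, imagine an experiment that sets the treatment to $t$ and assigns the mediator without regard to $Z$. Let $G^t$ be the distribution of $(X,M^*,Z^t,Y^t)$ generated as follows. Draw $X$ from its population distribution. Given $X$, draw $Z^t$ from $F_{Z\mid T=t,X}$ and, independently, $M^*$ from $\lambda(\cdot\mid X)$. Then draw $Y^t$ from $F_{Y\mid T=t,X,Z=Z^t,M=M^*}$. Put
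\[
L^t=\ell^t(M^*\mid X,Z^t).
\]
Both $G^t$ and $L^t$ are determined by the observed distribution. A \emph{coupling} is a joint distribution of $(X,M^*,Z^0,Y^0,Z^1,Y^1)$ that has the marginals $G^0$ and $G^1$ and satisfies
\begin{equation}
M^*\indep (Z^0,Z^1)\mid X.\label{eq:coupling}
\end{equation}
Let $\cC$ be the set of couplings. It contains the \emph{independent coupling} $P^\circ$, under which $(Z^0,Y^0)$ and $(Z^1,Y^1)$ are independent given $(X,M^*)$. We denote expectation under $P^\circ$ by $\E^\circ$.

\begin{assumption}[Integrability]
\label{as:int}
For $t=0,1$, we have $\E(L^t|Y^t|)<\infty$ and
\[
\E\int_0^1 Q_{L^{1-t}}(u\mid X,M^*)\,Q_{|Y^t|}(u\mid X,M^*)\,du<\infty .
\]
\end{assumption}

This holds if $Y$ is bounded, or if the $L^t$ and $Y^t$ have finite variances. For constant $Z$ it says only that the means $\theta(t,t')$ exist.

\begin{theorem}[Nonparametric identified set]
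\label{th:set}
Under Assumptions~\ref{as:si} and~\ref{as:int}, the joint identified set of the four means $\theta(t,t')$ is
\begin{equation}
\Bigl\{\bigl(\E_\kappa(L^{t'}Y^t)\bigr)_{t,t'=0,1}:\ \kappa\in\cC\Bigr\}.\label{eq:set}
\end{equation}
This set is nonempty, compact and convex. For $t'=1-t$, the largest value of $\theta(t,t')$ is
\begin{equation}
\max_\pi\ \E\int_0^1 Q_{L^{t'}}(u\mid X,Z^t,M^*)\,Q_{Y^t}(u\mid X,Z^t,M^*)\,du .\label{eq:weak}
\end{equation}
Here $\pi$ ranges over the joint distributions of $(X,Z^0,Z^1)$ with the prescribed marginals for $(X,Z^0)$ and $(X,Z^1)$, and $M^*$ is drawn as in~\eqref{eq:coupling}. The smallest value is obtained by replacing the maximum by a minimum and $u$ by $1-u$ in the second factor.
\end{theorem}

Appendix~\ref{app:set} contains the proof. For finite variables, \eqref{eq:set} is a linear image of a polytope, and each bound is a linear program whose size is polynomial in the number of cells of the observed table. In general, the cost in~\eqref{eq:weak} depends on the whole conditional distribution of $Z^{t'}$ given $(X,Z^t)$. It is thus a weak transport problem in the sense of Gozlan et al.\ (2017).

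For $t'=1-t$, the independent coupling gives the value
\begin{equation}
\psi(t,t')=\iiint\mu_t(x,z,m)\,dF_{Z\mid T=t,X=x}(z)\,dF_{M\mid T=t',X=x}(m)\,dF_X(x).\label{eq:psi}
\end{equation}
The next theorem says exactly when no other value is possible.

\begin{theorem}[Necessary and sufficient condition for identification]
\label{th:iff}
Suppose that Assumptions~\ref{as:si} and~\ref{as:int} hold, and let $t'=1-t$. Then $\bar\delta(t)$ is point identified if and only if both of the following hold.
\begin{enumerate}
\item[(i)] For almost every $(x,m)$, either $L^{t'}$ is almost surely constant given $(X,M^*)=(x,m)$, or $Y$ is almost surely a function of $Z$ given $(T=t,X=x,M=m)$.
\item[(ii)] The function
\[
c(x,z,z')=\int\mu_t(x,z,m)\,dF_{M\mid T=t',X=x,Z=z'}(m)
\]
satisfies $c(X,Z^t,Z^{t'})=c_0(X,Z^0)+c_1(X,Z^1)$, $P^\circ$-almost surely, for some integrable $c_0$ and $c_1$.
\end{enumerate}
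In that case $\bar\delta(t)=(2t-1)\{\theta(t,t)-\psi(t,t')\}$.
\end{theorem}

Call the outcome \emph{noisy under $t$} if the second alternative in (i) fails for almost every $(x,m)$. This is the usual situation, and it reduces the criterion to one conditional independence.

\begin{corollary}[Identification with a noisy outcome]
\label{cor:iff}
Under Assumptions~\ref{as:si} and~\ref{as:int}, the ACME $\bar\delta(t)$ is point identified if
\begin{equation}
M\indep Z\mid T=1-t,\ X.\label{eq:test}
\end{equation}
If the outcome is noisy under $t$, this condition is also necessary.
\end{corollary}

Both results are proved in Appendix~\ref{app:iff}. For constant $Z$, equation~\eqref{eq:test} is automatic, and we recover the formula of Imai, Keele and Yamamoto (2010),
\[
\bar\delta(t)=\iint \E(Y\mid T=t,M=m,X=x)\,\{dF_{M\mid T=1,X=x}(m)-dF_{M\mid T=0,X=x}(m)\}\,dF_X(x).
\]
The corollary goes further in both directions. It permits arbitrary confounding by $Z$ in group $t$. For example, $\bar\delta(1)$ is identified when $Z$ is a side effect that occurs only under treatment. Conversely, if~\eqref{eq:test} fails and the outcome is noisy, no feature of the outcome regression restores identification. This is so even if $Z$ does not predict $Y$ at all. The reason is that $Y(t,m)$ may depend on $Z(1-t)$, and the two are never observed together.

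\subsection{Comparison with Earlier Results}

First, Avin, Shpitser and Pearl (2005) and Shpitser (2013) give graphical criteria for identification. A negative answer means that identification fails for \emph{some} distribution compatible with the graph. Theorem~\ref{th:iff} decides the question for \emph{each} observed distribution. It also differs from the conditions of Pearl (2001), Robins (2003), Petersen, Sinisi and van der Laan (2006) and Hafeman and VanderWeele (2011). Those are sufficient conditions on unobservable quantities, whereas (i) and (ii) concern observed variables only.

Second, the closest work assumes that the structural equations for $Z$, $M$ and $Y$ have independent errors. Then $\theta(t,1-t)=\E\,c(X,Z(t),Z(1-t))$, as shown by Robins and Richardson (2010). Tchetgen Tchetgen and VanderWeele (2014) identify this quantity under monotonicity or the absence of a mediator--confounder interaction. Miles et al.\ (2017, Theorem 2) bound it by linear programming for discrete $Z$. Levis and Bonvini (2026, Proposition 2) give sharp optimal transport bounds for general $Z$, and also treat path-specific effects and estimation. Their model implies the independences in Assumption~\ref{as:si}. It corresponds to the couplings with $Y^t\indep Z^{1-t}\mid X,Z^t,M^*$, and our use of couplings is in the spirit of this work.

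The models constructed in Appendix~\ref{app:set} have independent errors apart from one latent variable that affects $Z$ and $Y$. Theorem~\ref{th:set} is therefore also sharp for that graph. It appears as Figure 3 in Miles et al.\ (2017), who consider it the realistic one for their application, but it is not covered by their Theorem 2. The example of Section~\ref{sec:example} shows that the latent variable matters. In particular, the absence of interaction no longer yields identification.

Finally, $\psi$ is the randomized interventional mean of VanderWeele, Vansteelandt and Robins (2014). Miles (2023) shows that its contrasts need not reflect mediation, and Yu, Ge and Elwert (2024) express their difference from the natural effects as a covariance. Theorem~\ref{th:set} gives the exact range of that difference.

\subsection{Implications for Binary Mediators and Linear Models}

For a binary mediator, the optimization can be carried out explicitly. Fix $t'=1-t$ and let $U$ be uniform on $(0,1)$ and independent of $(X,Z^t)$. Define
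\begin{align*}
e&=\Pr(M=1\mid T=t',X,Z=Z^{t'}),\\
\Delta&=Q_Y(U\mid T=t,X,Z=Z^t,M=1)-Q_Y(1-U\mid T=t,X,Z=Z^t,M=0).
\end{align*}

\begin{theorem}[Binary mediator]
\label{th:binary}
Suppose that Assumption~\ref{as:si} holds, $M$ is binary with $0<\Pr(M=1\mid X)<1$, and all $Y(t,m)$ are integrable. Then the identified set of $\theta(t,t')-\E\mu_t(X,Z^t,0)$ is
\[
\left[\E\int_0^1Q_\Delta(u\mid X)\,Q_e(1-u\mid X)\,du,\ \ \E\int_0^1Q_\Delta(u\mid X)\,Q_e(u\mid X)\,du\right].
\]
\end{theorem}

The bounds of Levis and Bonvini (2026, Section 2.3) have the same form, with $\Delta$ replaced by its conditional mean given $(X,Z^t)$. In our example with $t=1$, the variable $\Delta$ equals $-1$, $0$ and $1$ with probabilities $0.1$, $0.6$ and $0.3$, and $e$ equals $0.1$ or $0.5$ with equal probability. Hence $\theta(1,0)\in[0.38,0.54]$, while $\theta(1,1)=0.54$.

Next, omit $X$ and suppose that the \emph{observed} variables satisfy the linear equations
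\begin{equation}
\begin{aligned}
Z&=\alpha_1+\beta_1T+\varepsilon_1,\\
M&=\alpha_2+\beta_2T+\xi^\top Z+\varepsilon_2,\\
Y&=\alpha_3+\beta_3T+\gamma M+\eta^\top Z+\varepsilon_3 .
\end{aligned}\label{eq:lsem}
\end{equation}
The errors are centered normal and independent of each other and of $T$, with $\var(\varepsilon_2)>0$ and $\var(\varepsilon_3)=\sigma^2$. Let
\[
r^2=\frac{\var(\xi^\top\varepsilon_1)}{\var(\xi^\top\varepsilon_1)+\var(\varepsilon_2)},\qquad r\ge0,
\]
be the partial $R^2$ of $Z$ in the mediator equation. For independent standard normal $N_1,N_2,N_3$, put $N=rN_1+\sqrt{1-r^2}N_2$. Define $w(0)=0$ and, for $r>0$,
\[
w(r)=\E\,\Phi^{-1}\bigl\{\Pr\bigl(|N-rN_3|>|N-rN_1|\ \big|\ N_1,N_2\bigr)\bigr\}.
\]

\begin{theorem}[Gaussian linear model]
\label{th:lsem}
Under Assumption~\ref{as:si} and equations~\eqref{eq:lsem}, the identified set of $(\bar\delta(0),\bar\delta(1))$ is the square
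\[
|\bar\delta(t)-\gamma(\beta_2+\xi^\top\beta_1)|\le\sigma w(r),\qquad t=0,1 .
\]
Moreover, $\sqrt{2/\pi}\,r\le w(r)\le\sqrt{-\log(1-r^2)}$.
\end{theorem}

See Appendix~\ref{app:explicit} for both proofs. The center of the square is the usual product of coefficients, and its width does not involve $\eta$ or $\beta_1$. If $r^2=0.2$, for instance, the half-width lies between $0.35\sigma$ and $0.48\sigma$. The product of coefficients is thus justified by linearity of the individual responses, but not by linearity of the observed regressions.

\section{Time-varying Mediators}
\label{sec:long}

Suppose now that we observe $(X,T,Z_1,M_1,\ldots,Z_K,M_K,Y)$, as in VanderWeele and Tchetgen Tchetgen (2017) with a treatment fixed at baseline. Write $M=(M_1,\ldots,M_K)$ and $Z_{K+1}=Y$, and use bars for histories. The potential value $Z_k(t,m)$ depends on $m$ only through $\bar m_{k-1}$. The vector $M(t)$ is the mediator path under treatment $t$, so that $Z_k=Z_k(T,M(T))$. The means $\theta(t,t')$ are defined as before. Let $\lambda_k$ be the conditional distribution of $M_k$ given $(X,\bar M_{k-1})$.

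\begin{assumption}[Sequential ignorability with $K$ mediators]
\label{as:long}
For $t,t'=0,1$ and all $m$, the vector $R=\{\bar Z_K(t,m),Y(t',m)\}$ satisfies
\[
\{R,M(t)\}\indep T\mid X,\qquad
R\indep M_k(t)\mid T=t,\ X,\ \bar Z_k,\ \bar M_{k-1}\quad(k\le K).
\]
In addition, $\Pr(T=t\mid X)>0$, and the distribution of $M_k$ given $(T=t,X,\bar Z_k,\bar M_{k-1})$ has a positive density $\ell_k^t$ with respect to $\lambda_k$.
\end{assumption}

For uncountably many values of $m$, the symbol $R$ again stands for a random element that measurably determines these potential values for all $m$. For $K=1$ this is Assumption~\ref{as:si}.

Define $G^t$ by drawing $X$ and then $Z_1^t,M_1^*,\ldots,Z_K^t,M_K^*,Z^t_{K+1}=Y^t$ in turn. Each $Z_k^t$ follows its observed conditional distribution in group $t$ given the past, and each $M_k^*$ follows $\lambda_k$. Put $L^t=\prod_{k\le K}\ell_k^t(M_k^*\mid X,\bar Z^t_k,\bar M^*_{k-1})$. We call $(X,M^*,\bar Z^t_{K+1})$ \emph{arm} $t$. For $k\le K+1$, define the $\sigma$-fields
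\[
\cB_k=\sigma(X,\bar M^*_{k-1}),\quad
\cA_k^t=\cB_k\vee\sigma(\bar Z_k^t),\quad
\cF_k=\cA_k^0\vee\cA_k^1,\quad
\cF_k^-=\cB_k\vee\sigma(\bar Z^0_{k-1},\bar Z^1_{k-1}).
\]
A coupling is now a joint distribution of the two arms with marginals $G^0$ and $G^1$ such that
\begin{equation}
M_k^*\mid\cF_k\ \sim\ \lambda_k(\cdot\mid X,\bar M^*_{k-1}),\qquad k\le K.\label{eq:nonant}
\end{equation}
In words, neither arm anticipates future mediators. The constraint resembles those of causal transport (Lassalle, 2018), although one arm is free to anticipate the covariates of the other. Under $P^\circ$ the arms are again independent given $(X,M^*)$.

\begin{theorem}[Identification with $K$ mediators]
\label{th:long}
Suppose that Assumptions~\ref{as:int} and~\ref{as:long} hold, and let $t'=1-t$ in parts (b) and (c).
\begin{enumerate}
\item[(a)] The joint identified set of the four means is~\eqref{eq:set}. It is nonempty, compact and convex.
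\item[(b)] Put $W=L^{t'}Y^t$ and $D_k=\E^\circ(W\mid\cF_k)-\E^\circ(W\mid\cF_k^-)$. Then $\bar\delta(t)$ is point identified if and only if, for every $k\le K+1$, $D_k$ is $P^\circ$-almost surely the sum of an integrable $\cA^0_k$-measurable variable and an integrable $\cA_k^1$-measurable variable. In that case $\theta(t,t')=\E^\circ W$.
\item[(c)] The condition $M_k\indep\bar Z_k\mid T=t',X,\bar M_{k-1}$ for all $k\le K$ is sufficient for point identification of $\bar\delta(t)$. It is necessary if the outcome is noisy under $t$, with $Z=\bar Z_K$.
\end{enumerate}
\end{theorem}

Appendices~\ref{app:set} and~\ref{app:iff} prove this theorem and deduce Theorems~\ref{th:set} and~\ref{th:iff} from it.

\section{Sensitivity Analysis}
\label{sec:sens}

\subsection{Sensitivity to Post-treatment Confounding}

When~\eqref{eq:test} holds only approximately, the error of formula~\eqref{eq:psi} is controlled by an observable quantity. Take $K=1$ and $t'=1-t$. Let $\upsilon$ be the average over $X$ of the total variation distance between $F_{Z,M\mid T=t',X}$ and the product of its marginals.

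\begin{corollary}[Bias of the identification formula]
Under Assumption~\ref{as:si}, if the outcome lies in $[0,1]$, then $|\theta(t,t')-\psi(t,t')|\le\upsilon$. For every distribution of $(X,T,Z,M)$ that satisfies the positivity conditions, equality is attained with some binary outcome.
\end{corollary}

To see this, put $\bar L=\E(L^{t'}\mid X,M^*)$. Every coupling gives $\theta-\psi=\E\{(L^{t'}-\bar L)Y^t\}$, and the positive and negative parts of $L^{t'}-\bar L$ both have mean $\upsilon$. For equality, take $Z^0\indep Z^1\mid X$ and $Y^t=\bone\{L^{t'}>\bar L\}$.

\subsection{Sensitivity to Cross-world Independence}

For $t'\ne t$, equation~\eqref{eq:si2} relates variables from two different treatment conditions. If the mediator is not assigned by lottery, one may wish to retain only the case $t'=t$. We call this \emph{single-world ignorability}. Robins and Richardson (2010), Tchetgen Tchetgen and Phiri (2014) and Miles et al.\ (2017, Theorem 1) give bounds under this assumption. Breum et al.\ (2025) show by example that the bounds of Tchetgen Tchetgen and Phiri need not be attained. We now give the sharp bounds, for any $K$.

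For a bounded measurable function $a(x,m)$ and $s\in\mathbb R$, define recursively
\begin{equation}
\begin{aligned}
S_{K+1}(s)&=\bone\{Y-a(X,M)>s\},\\
S_k(s)&=\min\Bigl\{1,\ \sum_{m_k}\E\bigl(S_{k+1}(s)\mid T=t,X,\bar Z_k,\bar M_{k-1},M_k=m_k\bigr)\Bigr\},\quad k=K,\ldots,1,
\end{aligned}\label{eq:rec}
\end{equation}
and $S_0(s)=\E\{\E(S_1(s)\mid T=t,X)\}$. For a set $A$ of mediator paths, let $S_1^A$ be the result of the same recursion started from $Y\bone\{M\notin A\}$.

\begin{theorem}[Sharp bounds under single-world ignorability]
\label{th:single}
Suppose that Assumption~\ref{as:long} is imposed only for $t'=t$. Suppose also that $M$ takes finitely many values, each with positive probability given $X$, and that all $Y(t,m)$ are integrable. Then the identified set of $\theta(t,1-t)$ is a compact interval with upper endpoint
\begin{equation}
\inf_a\Bigl[\E\{\E(a(X,M)\mid T=1-t,X)\}+\int_{\mathbb R}\bigl(S_0(s)-\bone\{s<0\}\bigr)\,ds\Bigr].\label{eq:single}
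\end{equation}
The lower endpoint is the negative of the upper endpoint for $-Y$. For a binary outcome, \eqref{eq:single} equals
\begin{equation}
\E\min_A\bigl\{\Pr(M\in A\mid T=1-t,X)+\E(S_1^A\mid T=t,X)\bigr\}.\label{eq:cut}
\end{equation}
\end{theorem}

The proof, in Appendix~\ref{app:single}, uses the maximally dependent variables of Lai and Robbins (1976). The duality behind it is akin to that of Natarajan, Song and Teo (2009) for choice models.

For $K=1$ we have $S_1^A=\min\{1,\sum_{m\notin A}\mu_t(X,Z,m)\}$. Omitting the truncation at one turns~\eqref{eq:cut} into the earlier upper bound,
\[
\E\sum_m\min\bigl[\Pr(M=m\mid T=1-t,X),\ \E\{\mu_t(X,Z,m)\mid T=t,X\}\bigr].
\]
The truncation accounts for the difference between the last two rows of Table~\ref{tab:ex}. The difference can be extreme. If $Y=Z$, and $Z$ and $M$ are fair coins in both groups, the earlier bounds on $\theta(1,0)$ are $[0,1]$, whereas the sharp bounds are both $1/2$.

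No informative analogue exists for an atomless mediator. Start from a model in which the potential variables under the two treatments are independent given $X$, and redefine $Y(t,m)$ at $m=M(1-t)$. This preserves single-world ignorability and the observed distribution, and moves $\theta(t,1-t)$ to any chosen outcome value.

\section{Concluding Remarks}

We have determined what sequential ignorability implies about mediation effects when post-treatment covariates are needed to make it hold. The answer is an identified set, together with a criterion for that set to be a point. For noisy outcomes the criterion is one conditional independence among observed variables. This gives a converse to the identification theorem of Imai, Keele and Yamamoto (2010) as well as an extension of it.

Three questions are not addressed here. We have not studied estimation of the bounds, for which the methods of Levis and Bonvini (2026) are a natural starting point. Under single-world ignorability we have bounded each ACME separately, without describing their joint identified set. Lastly, all our results assume that the measured variables suffice to remove confounding of the mediator.

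\appendix

\section{Proof of Theorems~\ref{th:set} and~\ref{th:long}(a)}
\label{app:set}

We use two standard facts. The first is that a conditional distribution on a standard Borel space can be realized as a measurable function of the conditioning variables and an independent uniform variable (Kallenberg, 2002, Lemma 3.22). ``Fresh noise'' means such a variable, independent of everything drawn before. The second is the rearrangement inequality
\[
\int_0^1Q_A(u)Q_B(1-u)\,du\le\E(AB)\le\int_0^1Q_A(u)Q_B(u)\,du ,
\]
valid if $A,B\ge0$ or if $\int Q_{|A|}Q_{|B|}<\infty$. Its two sides are attained by countermonotone and comonotone pairs.

\emph{Every model yields a coupling.} Let $P^t$ be the distribution obtained by drawing $X$ from $F_X$ and the remaining observed variables from their conditional distribution given $(T=t,X)$. By the chain rule, $P^t$ has density $L^t$ with respect to $G^t$.

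Take a model that satisfies Assumption~\ref{as:long}. Draw $M^*$ from $\lambda_1,\ldots,\lambda_K$ with fresh noise and set $Z_k^t=Z_k(t,M^*)$. Then~\eqref{eq:nonant} holds. We claim that, for measurable $h\ge0$ and all $t,t'$,
\begin{equation}
\E\,h\bigl\{X,M(t'),\bar Z_K(t',M(t')),Y(t,M(t'))\bigr\}
=\E\bigl\{L^{t'}h(X,M^*,\bar Z_K^{t'},Y^t)\bigr\}.\label{eq:change}
\end{equation}
Let $R$ be the random element that determines $\bar Z_K(t',\cdot)$ and $Y(t,\cdot)$. By the first independence in Assumption~\ref{as:long}, the distribution of $(R,M(t'))$ given $X$ may be computed in the group $T=t'$. By the second, the distribution of $M_k(t')$ given $(X,R,\bar M_{k-1}(t'))$ has density $\ell_k^{t'}$, evaluated at the history under $t'$, with respect to $\lambda_k$. Multiplying these densities gives~\eqref{eq:change}. For a countable mediator, apply the same argument to $R=\{\bar Z_K(t',m),Y(t,m)\}$ on the event $M(t')=m$ and sum over $m$.

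For $t'=t$, the left side of~\eqref{eq:change} is the integral of $h$ under $P^t$. Since $L^t>0$, arm $t$ has distribution $G^t$. We have thus constructed a coupling. Applying~\eqref{eq:change} to the positive and negative parts of the outcome gives $\theta(t,t')=\E(L^{t'}Y^t)$. This is finite by Assumption~\ref{as:int} and the rearrangement inequality.

\emph{Every coupling yields a model.} Given $\kappa\in\cC$, realize the conditional distribution of $(Z_k^0,Z_k^1)$ given $\cF_k^-$ by a function $f_k$ of a uniform variable. With independent uniform $U_1,\ldots,U_{K+1}$, independent of $X$, define recursively
\[
\bigl(Z_k(0,m),Z_k(1,m)\bigr)=f_k\bigl(X,\bar m_{k-1},\bar Z_{k-1}(0,m),\bar Z_{k-1}(1,m),U_k\bigr).
\]
For each $t$, draw $M_1(t),\ldots,M_K(t)$ successively with fresh noise, using the density $\ell_k^t$ at the history under $t$. Draw $T$ given $X$ with fresh noise. Assumption~\ref{as:long} holds with $R=(X,U_1,\ldots,U_{K+1})$.

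Now adjoin $M^*$ as before. By~\eqref{eq:nonant} and the choice of the $f_k$, the resulting arms have the same successive conditional distributions as under $\kappa$, so their joint distribution is $\kappa$. Equation~\eqref{eq:change} with $t'=t$ shows that the model reproduces $P^t$, and hence the observed distribution. In general it gives $\theta(t,t')=\E_\kappa(L^{t'}Y^t)$.

\emph{Compactness and convexity.} Under $G^t$, the distribution of $\bar Z_k^t$ given $(X,M^*)$ depends only on $(X,\bar M^*_{k-1})$. Hence $P^\circ\in\cC$. All constraints are linear in $\kappa$, so $\cC$ is convex. Give each state space a Polish topology. Then $\cC$ is tight, because its marginals are fixed.

Let $\kappa_n\in\cC$ converge weakly to $\kappa$. Then $\kappa$ has the same marginals, and $\E_{\kappa_n}(fg)\to\E_\kappa(fg)$ for bounded measurable functions $f$ of arm $0$ and $g$ of arm $1$. Indeed, $f$ and $g$ can be approximated in $L^1(G^0)$ and $L^1(G^1)$ by continuous functions with the same bounds. Condition~\eqref{eq:nonant} says that
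\[
\E\Bigl[fg\Bigl\{h(M_k^*)-\int h\,d\lambda_k\Bigr\}\Bigr]=0
\]
for bounded $h$ and bounded $f,g$ measurable for $\cA_k^0,\cA_k^1$. It therefore passes to the limit, and $\cC$ is compact.

For $t'=1-t$, the rearrangement inequality given $(X,M^*)$ yields
\begin{equation}
\sup_{\kappa\in\cC}\E_\kappa\bigl[L^{t'}|Y^t|\,(\bone\{L^{t'}>C\}+\bone\{|Y^t|>C\})\bigr]
\le\E\int_0^1Q_1Q_2\,(\bone\{Q_1>C\}+\bone\{Q_2>C\})\,du,\label{eq:ui}
\end{equation}
where $Q_1$ and $Q_2$ are the quantile functions in Assumption~\ref{as:int}. The right side tends to zero as $C\to\infty$. Thus $\kappa\mapsto\E_\kappa(L^{t'}Y^t)$ is a uniform limit of continuous functions. For $t'=t$ it is constant. The set~\eqref{eq:set} is a continuous affine image of $\cC$, which proves Theorem~\ref{th:long}(a).

\emph{Proof of~\eqref{eq:weak}.} Let $K=1$ and fix $\pi$. The rearrangement inequality given $(X,Z^t,M^*)$ bounds $\E(L^{t'}Y^t)$ by the objective in~\eqref{eq:weak}. For equality, let $V$ be the conditional rank of $L^{t'}$ given $(X,Z^t,M^*)$, with ties broken at random. It is conditionally uniform. Put $Y^t=Q_{Y^t}(V\mid X,Z^t,M^*)$ and draw $Y^{t'}$ as under $G^{t'}$ with fresh noise. This is a coupling that attains the bound. Using $1-V$ gives the lower bound.

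\section{Proof of Theorems~\ref{th:iff} and~\ref{th:long}(b,c) and Corollary~\ref{cor:iff}}
\label{app:iff}

Under $P^\circ$, the fields $\cA_k^0$ and $\cA_k^1$ are independent given $\cB_k$. It follows that $D_k$ is a sum of the required form if and only if
\[
\widetilde D_k=D_k-\E^\circ(D_k\mid\cA_k^0)-\E^\circ(D_k\mid\cA_k^1)+\E^\circ(D_k\mid\cB_k)
\]
vanishes almost surely.

\emph{Necessity in (b).} Let $f$ and $g$ be measurable for $\cA_k^0$ and $\cA_k^1$, bounded by $1/2$, and with conditional mean zero given $\cB_k$. Put
\[
f^-=\E^\circ(f\mid\cB_k,\bar Z^0_{k-1}),\qquad g^-=\E^\circ(g\mid\cB_k,\bar Z^1_{k-1}),\qquad \phi=fg-f^-g^- .
\]
By conditional independence, $f^-g^-=\E^\circ(fg\mid\cF_k^-)$. We check that $(1+\phi)P^\circ$ is a coupling.

Each of $f,g,f^-,g^-$ has mean zero given $(X,M^*)$. Hence $\phi$ has mean zero given either arm, and the marginals are preserved. Since $\E^\circ(\phi\mid\cF_k^-)=0$, the distribution on $\cF_k^-$ is unchanged, which gives~\eqref{eq:nonant} at the stages before $k$. Since $\phi$ is $\cF_k$-measurable, the conditional distributions in~\eqref{eq:nonant} are unchanged from stage $k$ onward.

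If $\theta(t,t')$ is point identified, part (a) therefore gives
\[
0=\E^\circ(W\phi)=\E^\circ(D_kfg).
\]
For arbitrary bounded $f$ and $g$ measurable for $\cA^0_k$ and $\cA^1_k$, we obtain by centering and rescaling
\[
\E^\circ(\widetilde D_kfg)=\E^\circ\bigl[D_k\{f-\E^\circ(f\mid\cB_k)\}\{g-\E^\circ(g\mid\cB_k)\}\bigr]=0 .
\]
Such products generate $\cF_k$, so $\widetilde D_k=0$.

\emph{Sufficiency in (b).} First let $\kappa\in\cC$ have a bounded density with respect to $P^\circ$. The identity
\[
W=\E^\circ(W\mid X)+\sum_{k=1}^{K+1}D_k+\sum_{k=1}^K\bigl\{\E^\circ(W\mid\cF^-_{k+1})-\E^\circ(W\mid\cF_k)\bigr\}
\]
then holds $\kappa$-almost surely, and all its terms are $\kappa$-integrable. Each $D_k$ is a sum of functions of single arms, so $\E_\kappa D_k=\E^\circ D_k=0$. Each term in braces has $\kappa$-mean zero, because $\cF^-_{k+1}=\cF_k\vee\sigma(M_k^*)$ and~\eqref{eq:nonant} holds under both measures. Hence $\E_\kappa W=\E^\circ W$.

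Now let $\kappa\in\cC$ be arbitrary. Under $G^{t'}$ we can represent
\[
Z_k^{t'}=g_k(X,\bar M^*_{k-1},\bar Z^{t'}_{k-1},V_k),\qquad k\le K+1,
\]
with independent uniform $V_k$ that are independent of $(X,M^*)$. Adjoin the $V_k$ to $\kappa$ by drawing each, with fresh noise, from its conditional distribution given $\cA_k^{t'}$ in this representation. Arm $t'$ and the $V_k$ then have the same joint distribution as in the representation. Moreover, \eqref{eq:nonant} remains true when $\bar V_k$ is added to $\cF_k$.

Let $V_k^n$ be a fresh uniform draw from the dyadic interval of length $2^{-n}$ that contains $V_k$. Rebuild arm $t'$ from the $V_k^n$, leave arm $t$ unchanged, and call the resulting distribution $\kappa_n$. The $V_k^n$ are again independent, uniform and independent of $(X,M^*)$, and~\eqref{eq:nonant} still holds. So $\kappa_n\in\cC$. Given the original variables, $\bar V^n_{K+1}$ has density at most $2^{n(K+1)}$. Hence $\kappa_n\le2^{n(K+1)}P^\circ$, and the first case gives $\E_{\kappa_n}W=\E^\circ W$.

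Write $L^{t'}=\Lambda(X,M^*,\bar V_K)$, and let $\Lambda_n$ be its conditional mean given $(X,M^*)$ and the dyadic intervals. By martingale convergence,
\[
\E\bigl|\Lambda(X,M^*,\bar V_K^n)-L^{t'}\bigr|\le2\,\E|L^{t'}-\Lambda_n|\to0 .
\]
The rebuilt values of $W$ thus converge to $W$ in probability. They are uniformly integrable by~\eqref{eq:ui}. Therefore $\E_\kappa W=\E^\circ W$, which proves (b).

\emph{Theorem~\ref{th:iff}.} Put $\bar L=\E(L^{t'}\mid X,M^*)$ and $\mu=\mu_t(X,\bar Z_K^t,M^*)$. Then $D_{K+1}=L^{t'}(Y^t-\mu)$, and
\begin{equation}
\widetilde D_{K+1}=(L^{t'}-\bar L)(Y^t-\mu).\label{eq:last}
\end{equation}
The two factors are independent given $(X,M^*)$. Their product vanishes if and only if, for almost every value of $(X,M^*)$, one of them does. For $K=1$ this is condition (i), since $G^t$ and $P^t$ are equivalent. Also $D_1=c(X,Z^t,Z^{t'})-\E^\circ(W\mid X)$, so $\widetilde D_1=0$ is condition (ii). Finally, $\E^\circ W=\psi(t,t')$.

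\emph{Part (c) and Corollary~\ref{cor:iff}.} Under the stated independences, $L^{t'}$ is a function of $(X,M^*)$. Then $W$ is a function of arm $t$, and its mean is the same for all couplings. Conversely, suppose that the effect is identified and the outcome is noisy. By~\eqref{eq:last}, $L^{t'}=\bar L$. Integrating out the variables after $M_k^*$ shows that $\prod_{j\le k}\ell_j^{t'}$ is almost surely a function of $(X,\bar M_k^*)$, for each $k$. By positivity, so is each ratio $\ell_k^{t'}$ of successive products. This is the required independence.

\section{Proof of Theorems~\ref{th:binary} and~\ref{th:lsem}}
\label{app:explicit}

\emph{Theorem~\ref{th:binary}.} Assumption~\ref{as:int} holds because $\ell^{t'}(m\mid x,z)\lambda(\{m\}\mid x)\le1$. In any model, evaluate $e$ at $Z(t')$ and put $B=Y(t,1)-Y(t,0)$. Equations~\eqref{eq:si1} and~\eqref{eq:si2} give
\[
\theta(t,t')=\E\mu_t(X,Z^t,0)+\E(eB).
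\]
Among integrable pairs with given marginals, the comonotone pair maximizes the expectation of every convex function of the sum (Meilijson and N\'adas, 1979). Apply this to $Y(t,1)$ and $-Y(t,0)$ given $(X,Z(t))$, and average over $Z(t)$. It follows that $B$ is dominated by $\Delta$ in the convex order given $X$. With $p=\Pr(e>s\mid X)$, this implies
\[
\int_0^pQ_\Delta(u\mid X)\,du\le\E(B\,\bone\{e>s\}\mid X)\le\int_{1-p}^1Q_\Delta(u\mid X)\,du .
\]
Integrating over $s\in(0,1)$ and then over $X$ gives the bounds.

To attain them, let $Y(t,1)$ and $Y(t,0)$ be the two quantiles in the definition of $\Delta$. Draw $Z^{t'}$, with its prescribed distribution given $X$, so that $e$ is conditionally comonotone or countermonotone with $\Delta$. Draw $M^*$ and $Y^{t'}$ with fresh noise and put $Y^t=Y(t,M^*)$. This is a coupling, and Theorem~\ref{th:set} completes the proof.

\emph{Theorem~\ref{th:lsem}.} The case $r=0$ follows from Corollary~\ref{cor:iff}, so let $r>0$. Let $V^t$ be the conditional rank of $L^t$ given $M^*$. Weighting by $L^t$ gives $(Z^t,M^*)$ the observed distribution $P$ of $(Z,M)$ in group $t$. Under $P$, the standardized values of $\xi^\top Z$ and $M$ are distributed as $(N_1,N)$. For fixed $N$, the density $\ell^t$ decreases in $|N-rN_1|$. Hence
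\[
\E\{L^t\Phi^{-1}(V^t)\}=w(r).
\]

Let $P'$ be the product of the marginals of $P$. Under $P'$ the rank $V^t$ is uniform. We use the entropy inequality $\E_Pf\le I+\log\E_{P'}\exp(f)$, as in Russo and Zou (2016). Here $I=-\frac12\log(1-r^2)$ is the Kullback--Leibler divergence of $P$ from $P'$. Taking $f=s\Phi^{-1}(V^t)$ and optimizing over $s>0$ gives $w(r)\le\sqrt{2I}$. The same inequality verifies Assumption~\ref{as:int}, because $|Y^t|$ is at most a multiple of $1+|M^*|$ plus the modulus of a normal variable independent of $M^*$.

Let $t'=1-t$ and $\varepsilon^t=Y^t-\mu_t(Z^t,M^*)$. This residual is $N(0,\sigma^2)$ and independent of $(Z^t,M^*)$. Every coupling satisfies $\E(L^{t'}\mid Z^0,Z^1)=1$ and $\E(L^{t'}M^*)=\E(M\mid T=t')$. Therefore
\[
\theta(t,t')=\alpha_3+\beta_3t+\gamma\,\E(M\mid T=t')+\eta^\top\E(Z\mid T=t)+\E(L^{t'}\varepsilon^t).
\]
The same expression with $t'=t$ and without the last term gives $\theta(t,t)$. So $\bar\delta(t)$ differs from $\gamma(\beta_2+\xi^\top\beta_1)$ by $\pm\E(L^{t'}\varepsilon^t)$. By the rearrangement inequality given $M^*$, this term is at most $\sigma w(r)$ in absolute value.

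Now take $Z^0$ and $Z^1$ independent and $\varepsilon^t=\pm\sigma\Phi^{-1}(V^{1-t})$, choosing the two signs freely. These four couplings give the corners of the square, and convexity gives the rest. Finally, with the standardized variables of arm $t'$, the choice $\varepsilon^t=\sigma\sgn(N)N_1$ is also admissible. It gives $\E(L^{t'}\varepsilon^t)=\sigma r\sqrt{2/\pi}$, which proves the lower bound on $w$.

\section{Proof of Theorem~\ref{th:single}}
\label{app:single}

Let $t'=1-t$. By~\eqref{eq:change} for equal treatment values, the distribution of each branch $(X,\bar Z_{K+1}(t,m))$ is identified. It is the distribution generated by the observed conditional distributions of the $Z_k$ in group $t$, with the mediators held at $m$. The distribution of $(X,M(t'))$ is also identified.

Let $\cK'$ be the set of joint distributions of $X$, the finitely many variables $Z_k(t,\bar m_{k-1})$, and a mediator path $H$, under which every branch has its identified distribution. Let $\cK\subset\cK'$ be the subset under which $(X,H)$ is distributed as $(X,M(t'))$.

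\emph{Reduction to $\cK$.} Every model gives an element of $\cK$ with $H=M(t')$. Conversely, take an element of $\cK$ and generate $M(t)$ with fresh noise, as in Appendix~\ref{app:set}. Separately, build the potential variables under $t'$ from their observed conditional distributions with fresh noise. Join the two constructions along $(X,H)=(X,M(t'))$, conditionally independently given this pair, and draw $T$ given $X$ with fresh noise. The resulting model satisfies single-world ignorability and reproduces the observed distribution. The identified set is therefore $\{\E_\kappa Y(t,H):\kappa\in\cK\}$.

\emph{Duality.} Both sets are convex and weakly compact. For each $a$, the map
\[
\kappa\mapsto J(\kappa,a)=\E_\kappa\{Y(t,H)-a(X,H)\}+\E\,a(X,M(t'))
\]
is affine and continuous on $\cK'$. Indeed, each term multiplies $\bone\{H=m\}$ by an integrable function of variables with a fixed distribution, and the approximation argument of Appendix~\ref{app:set} applies. In particular, the identified set is a compact interval.

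The infimum of $J(\kappa,a)$ over $a$ is $\E_\kappa Y(t,H)$ if $\kappa\in\cK$ and $-\infty$ otherwise. The minimax theorem (Sion, 1958) allows us to exchange this infimum with the maximum over $\cK'$, since $\cK'$ is compact and convex and $J$ is affine and continuous in each argument. Choosing $H$ to maximize $Y(t,m)-a(X,m)$, we find that the upper endpoint is
\begin{equation}
\inf_a\Bigl[\E\,a(X,M(t'))+\max_{\kappa\in\cK'}\E_\kappa\max_m\{Y(t,m)-a(X,m)\}\Bigr].\label{eq:dual}
\end{equation}

\emph{The expected maximum.} Let $\Gamma_k(\bar m_{k-1})$ be the maximum of $Y(t,m)-a(X,m)$ over the paths that extend $\bar m_{k-1}$. Backward induction and the union bound give
\begin{equation}
\Pr\{\Gamma_k(\bar m_{k-1})>s\mid X,\bar Z_k(t,\bar m_{k-1})\}\le S_k(s),\label{eq:union}
\end{equation}
where $S_k$ is evaluated at this history. We show that equality can hold for all $k$ and $s$ at once.

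The following construction is due to Lai and Robbins (1976). Given real variables $B_1,\ldots,B_n$ with $n\ge2$, put $b=\inf\{s:\sum_j\Pr(B_j>s)\le1\}$. Choose $p_j\in[\Pr(B_j>b),\Pr(B_j\ge b)]$ with $\sum_jp_j=1$, using the same convex combination of the endpoints for every $j$. For a uniform $U$, realize $B_j$ as its quantile at $U-p_1-\cdots-p_j$ modulo one. Then some $B_j$ is at least $b$, and at most one exceeds $b$. Hence
\[
\Pr(\max_jB_j>s)=\min\Bigl\{1,\sum_j\Pr(B_j>s)\Bigr\}\quad\text{for all }s .
\]
The construction is measurable in the marginal distributions.

Suppose inductively that the subtrees following each value of $m_k$ have been given distributions that attain~\eqref{eq:union} at stage $k+1$. Given $(X,\bar Z_k)$, couple the variables $\Gamma_{k+1}(\bar m_k)$ across $m_k$ by this construction. Then draw each subtree from its conditional distribution given its maximum. All branch distributions are preserved, and~\eqref{eq:union} holds with equality at stage $k$. The largest expected maximum is therefore the mean of a variable with survival function $S_0$. Substitution in~\eqref{eq:dual} gives~\eqref{eq:single}.

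\emph{Binary outcome.} For any measurable choice $A=A(X)$,
\[
Y(t,H)\le\bone\{H\in A\}+\max_m\,Y(t,m)\bone\{m\notin A\}.
\]
Together with the union bound, this shows that~\eqref{eq:cut} is an upper bound. For the converse, note that adding a function of $x$ to $a$ does not change the objective in~\eqref{eq:dual}. We may thus assume $\min_ma(x,m)=0$. Then $S_0(s)=1$ for $s<0$ and $S_0(s)=0$ for $s\ge1$. For $0\le s<1$, put $A_s=\{m:a(X,m)\ge1-s\}$. We have
\[
S_{K+1}(s)=Y\bone\{M\notin A_s\},\qquad a(X,m)\ge\int_0^1\bone\{m\in A_s\}\,ds .
\]
The objective in~\eqref{eq:single} is consequently at least
\[
\int_0^1\E\bigl\{\Pr(M\in A_s\mid T=t',X)+\E(S_1^{A_s}\mid T=t,X)\bigr\}\,ds,
\]
which is at least~\eqref{eq:cut}.

\end{document}
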